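\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathsf{YY}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Yao-Yao Graphs Are Not Spanners in Three or More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the plane, the Yao-Yao graph with $k$ equal cones is a spanner when $k$ is large and even, and is not a spanner when $k$ is odd. We show that the positive case has no analogue in higher dimensions. For every $d\ge 3$ and every partition of $\R^d$ into finitely many convex cones, however narrow or symmetric, the Yao-Yao graph has unbounded stretch factor. This remains true if each point may keep any fixed number of outgoing and incoming edges in each cone. In the plane, the same method shows that Yao-Yao and Theta-Theta graphs are not spanners unless the cone boundaries contain two entire lines.
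\end{abstract}

\section{Introduction}

Let $\PP$ be a finite subset of $\R^d$. We consider graphs on $\PP$ in which an edge $uv$ has Euclidean length $|uv|$.

\begin{defn}[Spanner]
The \emph{stretch factor} of a graph on $\PP$ is the largest ratio between the shortest path distance of two points and their Euclidean distance. A rule assigning a graph to each finite set gives \emph{spanners} if its stretch factor is bounded independently of the set.
\end{defn}

Yao~\cite{yao} connected each point to its nearest neighbor in each of a fixed number of cones. With narrow cones this gives a spanner in every dimension (see~\cite{ns}), but the degrees can be large. Li, Wan, Wang and Frieder~\cite{lwwf} bounded the degrees by applying the same selection to the incoming edges. We define their graph for arbitrary cones, and allow $m$ edges per cone.

\begin{defn}[Yao-Yao graph]
A \emph{cone partition} $\C$ is a partition of $\R^d\setminus\{0\}$ into finitely many convex cones with apex $0$. For $m\ge1$, the graph $\YY^m_\C(\PP)$ is built in two steps, with ties broken arbitrarily.
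\begin{enumerate}
\item For each $u\in\PP$ and $C\in\C$, draw a \emph{Yao edge} $u\to v$ to each of the $m$ points $v\in\PP\cap(u+C)$ nearest to $u$ (to all of them if there are fewer).
\item For each $v\in\PP$ and $C\in\C$, keep only the $m$ shortest Yao edges $u\to v$ with $u\in v+C$.
\end{enumerate}
Directions are then ignored. The usual Yao-Yao graph is $\YY_\C=\YY^1_\C$, and $\YY_k$ denotes the case of $k$ equal cones in the plane.
\end{defn}

The rule is local and gives degree at most $2m|\C|$. For a long time it was expected to give spanners as soon as the cones are narrow enough. Bauer and Damian~\cite{bd} proved this for $\YY_{6k}$ with $k\ge6$, and Li and Zhan~\cite{lz} for $\YY_{2k}$ with $k\ge42$. Jin, Li and Zhan~\cite{jlz} then showed that $\YY_{2k+1}$ does not give spanners for any $k\ge1$. Their construction relies on the fact that the reverse of a boundary ray is not a boundary ray.

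These results suggest that the rule works when the cones are narrow and centrally symmetric. Li and Zhan~\cite[Section 5]{lz} remark that their proof seems to extend to non-uniform symmetric partitions of the plane, and leave general partitions open. In higher dimensions, where Yao graphs were introduced and where Yao-Yao graphs have been proposed for sensor networks~\cite{lcw}, we know of no earlier result that decides the question for narrow symmetric cones. Our main theorem decides it for all cone partitions.

\begin{thm}\label{thm:space}
Let $d\ge3$ and $m\ge1$, and let $\C$ be any cone partition of $\R^d$. For every $t$ there is a finite set $\PP\subset\R^d$ such that the stretch factor of $\YY^m_\C(\PP)$ exceeds $t$.
\end{thm}

The first half of the proof also applies in the plane. There it covers the \emph{Theta-Theta graph}~\cite{dv}, in which both steps (with $m=1$) compare edges by their projections onto the bisector of the cone.

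\begin{thm}\label{thm:plane}
Let $\C$ be a cone partition of the plane. Suppose that at most one line through the origin is contained in the union of the cone boundaries. Then $\YY_\C$ has unbounded stretch factor. If all cones have angle less than $\pi$, the same holds for the Theta-Theta graph.
\end{thm}

Theorem~\ref{thm:plane} contains the theorem of~\cite{jlz} and extends it to odd Theta-Theta graphs. It also shows that the spanner property of $\YY_{2k}$ is destroyed by arbitrarily small generic perturbations of the boundary rays. We do not determine whether two lines always suffice for narrow planar cones, and we do not claim Theorem~\ref{thm:space} for Theta-Theta graphs.

\subparagraph{Related Work}
Yao-Yao graphs with narrow cones are weak spanners and power spanners in the plane~\cite{svz}, and three-dimensional Yao-type graphs with constant power stretch were studied in~\cite{wld}. Damian and Voicu~\cite{dv} proved that Theta-Theta graphs with $6k$ cones are spanners for $k\ge5$. Bounded-degree spanners exist in every dimension by other constructions~\cite{admss,ns}, so Theorem~\ref{thm:space} concerns the two-step rule and not bounded degree as such.

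Fractal lower bounds for stretch factors appear in Eppstein's work on $\beta$-skeletons~\cite{epp}. We take three ideas from~\cite{jlz}: replacing segments recursively by sawteeth, adapting each side of a tooth to the points already placed, and cutting an edge with a point just outside the cone of its source. The new ingredients are a concavity argument that replaces the explicit recursion, and a second way to cut edges that uses the third dimension.

\section{Overview of the Construction}

We first build a finite planar set, the \emph{skeleton}, along a curve that is much longer than the distance between its ends. In space we then place points near the lines that pass through the skeleton points perpendicularly to its plane. The task is to remove all edges that take a shortcut across the curve.

If the teeth of the curve are shallow, a shortcut crosses a tooth almost along the boundary of a projected cone. Such an edge $u\to v$ can be cut by a point $w$ just outside the cone of $u$, for which $w\to v$ is a shorter Yao edge arriving in the same cone of $v$. However, $w$ has Yao edges of its own, which must be cut in turn. With symmetric cones a tooth is crossed in both directions, and the process need not end.

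We use a different device for each direction. Shortcuts that go \emph{backward} along the curve are cut by \emph{guards}. A guard is a pair of new skeleton points, and it serves all sources near a given line, including sources that are added later. Shortcuts that go \emph{forward} are cut by \emph{spikes}. A spike is a tiny cluster that serves a single source, and it lies next to an existing line. Thus spikes never call for new guards. We place all guards in one backward pass, and then all spikes in one forward pass.

Section~\ref{sec:skel} builds the skeleton and proves Theorem~\ref{thm:plane}. Section~\ref{sec:pos} places the points in space, and Section~\ref{sec:len} proves Theorem~\ref{thm:space}.

\section{The Planar Skeleton}\label{sec:skel}

\subsection{Basic Concepts}

Let $E$ be a Euclidean plane. A \emph{cone system} is a finite family of pairs $(K,N)$, where $K\subseteq E$ is a nonempty open convex cone and $N$ is a positively homogeneous function on $K$. We require a constant $\Lambda\ge1$ such that
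\begin{equation}\label{eq:N}
|y|/\Lambda\le N(y)\le\Lambda|y|,\qquad |N(y)-N(y')|\le\Lambda|y-y'|\qquad(y,y'\in K).
\end{equation}
The cones may overlap, and $K=E$ is allowed. We refer to a pair by its cone $K$.

A unit vector on the boundary of some $K$ is a \emph{boundary direction}. A direction is \emph{special} if it or its reverse is a boundary direction. Fix any $\kappa\in(0,\Lambda^{-2})$ such that distinct special directions are more than $2\kappa$ apart. For a unit vector $\xi\in\partial K$, let $K[\xi]$ be the set of vectors of $K$ at angle less than $\kappa$ from $\xi$. This is an open sector with $\xi$ on one side, and it contains no special direction.

\begin{lemma}\label{lm:mono}
If $y,y+y'\in K$, and the nonzero vectors $y,y'$ make an angle less than $\kappa$, then $N(y+y')>N(y)$.
\end{lemma}
\begin{proof}
The point $y+|y'|y/|y|$ has $N$-value at least $N(y)+|y'|/\Lambda$. Its distance from $y+y'$ is less than $\kappa|y'|$, and $\Lambda\kappa<1/\Lambda$.
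\end{proof}

\begin{defn}[Links and guards]
A \emph{skeleton} is a finite set $S\subset E$ with a linear order $\prec$, in which no two points differ by a vector of special direction.
\begin{itemize}
\item A triple $(p,q,K)$ is a \emph{link} if $q$ minimizes $N(q-p)$ among the points of $S\setminus\{p\}$ in $p+K$. The link is \emph{grazing} if $q-p\in K[\xi]$ for some $\xi$.
\item A pair $(w,q)$ is a \emph{guard} if $q\prec w$ and $|ws|>3\Lambda^2|wq|$ for all $s\in S\setminus\{w,q\}$.
\item A link $(p,q,K)$ with $q-p\in K[\xi]$ is \emph{guarded} if there is a guard $(w,q)$ with $w\ne p$ and $q-w\in K[\xi]$.
\end{itemize}
We work in one of two modes. In the \emph{planar mode} a link is \emph{dead} if it is guarded. In the \emph{spatial mode} it is dead if it is guarded, or if it is grazing and $p\prec q$. All other links are \emph{live}.
\end{defn}

Dead links will correspond to Yao edges that the second step discards. For a guarded link, the triangle inequality gives
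\begin{equation}\label{eq:guard}
|pq|>2\Lambda^2|wq|.
\end{equation}

\begin{defn}[Strand]
An \emph{$(\eps,\delta,L)$-strand} along a segment $ab$ is a skeleton $S$ within Hausdorff distance $\eps$ of $ab$, together with a function $f:S\to[0,L]$ such that
\begin{itemize}
\item $|f(p)-f(q)|\le|pq|$ for every live link $(p,q,K)$;
\item $f=0$ within distance $\delta|ab|$ of $a$, and $f=L$ within distance $\delta|ab|$ of $b$.
\end{itemize}
A number $L$ is \emph{attainable} for a vector $e\neq0$ if there is $\delta\in(0,1/2)$ such that, for every $\eps>0$, an $(\eps,\delta,L)$-strand from $0$ to $e$ exists. Let $F(e)\in[0,\infty]$ be the supremum of the attainable numbers, with $\sup\emptyset=0$.
\end{defn}

Scaling gives $F(\lambda e)=\lambda F(e)$ for $\lambda>0$. Translating and replacing $f$ by $L-f$ gives $F(-e)=F(e)$. If $e$ is not special, then $F(e)\ge|e|$: take a dense finite subset of the segment, let $f$ be truncated arc length, and let $\delta$ be small. The key property is that $F$ is locally concave.

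\begin{lemma}\label{lm:saw}
Let $e_1,e_2$ be non-parallel vectors of non-special directions, at an angle less than $\kappa$. In the planar mode, assume that no boundary direction lies between them. Then $F(e_1+e_2)\ge F(e_1)+F(e_2)$.
\end{lemma}

The proof occupies the next three subsections.

\subsection{The Sawtooth}

Let $\xi$ be the special direction between $e_1$ and $e_2$ if there is one, and otherwise any direction strictly between them. Choose an open sector $J$ of angle less than $\kappa$ that contains $e_1$ and $e_2$ and has no special direction other than possibly $\xi$. The ray $\xi$ cuts $J$ into open halves $J_1\ni e_1$ and $J_2\ni e_2$. Each cone $K$ contains $J$, or misses $J$, or meets $J$ in exactly one half and has $\xi$ on its boundary. The same holds for $-J$ and $-\xi$.

Fix attainable numbers $L_1,L_2$ for $e_1,e_2$, with a common $\delta$. Fix $\eta\in(0,1/5)$ and a large integer $M$. Let $Z$ be the polygonal path from $0$ to $e=e_1+e_2$ whose $2M$ edges, called \emph{walls}, are alternately $e_1/M$ and $e_2/M$.

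We treat the walls \emph{from the last to the first}. We maintain that no placed point lies on a line parallel to $\xi$ through a vertex of $Z$. A wall $W$ of direction $e_i$ is treated as follows.
\begin{enumerate}
\item The \emph{marks} of $W$ are its intersections with the lines $p+\R\xi$, where $p$ ranges over the points already placed. They form a finite set in the interior of $W$.
\item Choose $\rho>0$ less than a third of the smallest distance among the marks and endpoints of $W$. Delete the open intervals of radius $\rho$ around the marks and endpoints. Take $\rho$ so small that the remaining segments cover a fraction at least $1-\eta$ of $W$.
\item Put $\eps=c\rho$, where $c$ is the small constant fixed below. Along each remaining segment, which is a translate of some $\lambda e_i$, place an $(\eps,\delta,\lambda L_i)$-strand and shift it by at most $\eps$.
\item For each mark, place a \emph{mark pair}: two points of $W$, one on each side of the mark and within distance $\eps$ of it.
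\end{enumerate}
A generic choice of the shifts and the mark pairs maintains the invariant.

A \emph{piece} is one of these strands or a single point of a mark pair. The \emph{core} of a piece is its segment, or the point itself. Each piece $X$ carries a function $f_X:X\to[0,L_X]$, where $L_X=0$ for a single point. Call $p\in X$ \emph{initial} if $f_X(p)=0$ and \emph{final} if $f_X(p)=L_X$. Let $S$ be the union of the pieces. We order the pieces along $Z$ and keep the order inside each piece.

A piece lies within $2c\rho$ of its core, where $\rho$ is the radius used on its wall. The core of a strand has length at least $\rho$. Two cores with radii $\rho,\rho'$ are at distance at least $\max(\rho,\rho')/4$, unless they form a mark pair. Hence the following hold if $c$ is small enough in terms of $e_1,e_2,\xi,J,\delta,\Lambda$.
\begin{itemize}
\item[(P1)] If $p\prec q$ lie in different pieces, then $q-p\in J$. If they are moreover on the same wall, of direction $e_i$, then $q-p\in J_i$. If $p$ is on a wall of direction $e_i$ that starts at the vertex $o$, then $p-o\in J_i$.
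\item[(P2)] If $p$ is on a later wall than the piece $Y$, then $Y$ and its core lie strictly on one and the same side of the line $p+\R\xi$.
\item[(P3)] Let $X$ be a strand on a wall of direction $e_i$. Let $a_X,b_X\in X$ be nearest to the first and last endpoints of its core. Then $p-a_X\in J_i$ for every non-initial $p\in X$, and $b_X-p\in J_i$ for every non-final $p\in X$.
\item[(P4)] Each mark pair, with the later point written first, is a guard of $S$. Each guard of a strand is a guard of $S$.
\end{itemize}
For the last statement, let $(w,q)$ be a guard of a strand. The strand has a third point within $10\eps$ of $w$, so $3\Lambda^2|wq|<10\eps$, and all other pieces are farther from $w$ than $10\eps$. By (P1) and (P2), points in different pieces do not differ by a special direction. So $S$ is a skeleton.

\subsection{Links Between Different Pieces}

\begin{lemma}\label{lm:cross}
A live link of $S$ between different pieces joins a final point of one piece and an initial point of the next piece, in one direction or the other.
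\end{lemma}

\begin{proof}
Let $(p,q,K)$ be a link with $p\in X$ and $q\in Y\neq X$. Put $D=J$ if $X\prec Y$, and $D=-J$ otherwise. Then $q-p\in K\cap D$ by (P1). Lemma~\ref{lm:mono} and the minimality of $q$ give:
\begin{equation}\label{eq:star}
\text{no } s\in S \text{ satisfies both } s-p\in K\cap D \text{ and } q-s\in D.
\end{equation}

\emph{Case 1: $D\subseteq K$.} A point of a piece between $X$ and $Y$ would violate~\eqref{eq:star}, so the two pieces are consecutive. Suppose $X\prec Y$; the other order is symmetric. If $p$ is not final, then $s=b_X$ violates~\eqref{eq:star} by (P3) and (P1). If $q$ is not initial, then $s=a_Y$ does.

\emph{Case 2: $D=J$ and $K\cap D$ is a half of $J$.} Then $\xi\in\partial K$, which is excluded in the planar mode. In the spatial mode the link is grazing and $p\prec q$, so it is dead.

\emph{Case 3: $D=-J$ and $K\cap D=-J_i$.} Let $\ell=p+\R\xi$. Call the open side of $\ell$ containing $p-J_i$ \emph{upper}, and the other open side \emph{lower}. By (P1), a point of a piece before $X$ lies in $p+K$ exactly when it is upper. In particular $q$ is upper. Let $o$ be the first vertex of the wall of $p$.

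Suppose first that this wall has direction $e_i$. By (P1), $o$ and all earlier pieces on the wall are upper. If $X$ is the first piece on the wall, then no mark lies between the core of the preceding piece and $o$, so that piece is upper by (P2). In both situations the piece preceding $X$ is upper, and by~\eqref{eq:star} it is $Y$. If $p$ is not initial, then $s=a_X$ violates~\eqref{eq:star}. If $q$ is not final, then $s=b_Y$ does.

Suppose now that the wall of $p$ has the other direction. Then $o$ and all earlier pieces on the wall are lower. So $Y$ is on an earlier wall, and its core is upper by (P2). Follow $Z$ from this core towards $o$ until it first meets $\ell$. The meeting point is a mark. Let $q_0\prec w$ be its mark pair, so that $q_0$ is upper and $w$ is lower. The piece $\{q_0\}$ is $Y$ or lies between $Y$ and $X$, and~\eqref{eq:star} forces $q=q_0$. The vector $q-w$ has direction $-e_1$ or $-e_2$ and points to the upper side. Hence it lies in $-J_i\subseteq K[-\xi]$, as does $q-p$. By (P4) the link is guarded, so it is dead.
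\end{proof}

\subsection{The Length of the Skeleton}

\begin{proof}[Proof of Lemma~\ref{lm:saw}]
For $p\in X$ put $f(p)=f_X(p)+\sum_{Y\prec X}L_Y$. By Lemma~\ref{lm:cross}, $f$ has the same value at the two ends of a live link between different pieces. A link of $S$ inside a piece is a link of that piece. If it is dead in the piece, then it is dead in $S$ by (P4). Hence $|f(p)-f(q)|\le|pq|$ for all live links of $S$.

Let $L=L_1+L_2$. The numbers $L_X$ on one tooth, that is, on two successive walls, sum to between $(1-\eta)L/M$ and $L/M$. For large $M$, the points within $\eta|e|$ of $0$ belong to the first $2\eta M$ teeth, so they have $f\le2\eta L$. Likewise the points within $\eta|e|$ of $e$ have $f\ge(1-3\eta)L$. Replace $f$ by $f-2\eta L$, truncated to the interval $[0,(1-5\eta)L]$. This makes $S$ an $(O(1/M),\eta,(1-5\eta)L)$-strand from $0$ to $e$. Since $M$ can be arbitrarily large, $(1-5\eta)L$ is attainable for $e$. Now let $\eta\to0$ and take the supremum over $L_1$ and $L_2$.
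\end{proof}

\begin{cor}\label{cor:long}
Work in the spatial mode, or in the planar mode with at most one pair $\pm\xi$ of opposite boundary directions. For every $t>0$ there are a skeleton $S$, distinct points $a,b\in S$ and a function $f:S\to\R$ such that $f(b)-f(a)\ge t|ab|$, and $|f(p)-f(q)|\le|pq|$ for every live link $(p,q,K)$.
\end{cor}

\begin{proof}
Choose orthonormal coordinates. In the planar mode, let the exceptional pair, if there is one, be horizontal. Let $e_j=(\alpha+j\kappa/3,\,1)$ for $j\in\mathbb Z$, with $\alpha$ chosen so that no $e_j$ is special. The angle between $e_{j-1}$ and $e_{j+1}$ is less than $\kappa$, so at most one special direction lies between them. It is not horizontal, so in the planar mode either it or its reverse is not a boundary direction. Thus Lemma~\ref{lm:saw} applies to $e_{j-1},e_{j+1}$ or to their negatives, and
\[
2F(e_j)=F(e_{j-1}+e_{j+1})\ge F(e_{j-1})+F(e_{j+1}).
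\]
A finite nonnegative concave sequence on $\mathbb Z$ is constant, whereas $F(e_j)\ge|e_j|\to\infty$. So $F(e)=\infty$ for some $e=e_j$.

Take an $(\eps,\delta,L)$-strand from $0$ to $e$ with $L\ge2t|e|$ and $\eps<\delta|e|$. Let $a$ and $b$ be points of it within $\eps$ of $0$ and $e$. Then $|ab|\le2|e|$ and $f(b)-f(a)=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let the cones $K$ be the nonempty interiors of the cones of $\C$. Let $N$ be Euclidean length, or projection onto the bisector in the Theta-Theta case. Take $S,a,b,f$ from Corollary~\ref{cor:long} in the planar mode. Every edge $p\to q$ drawn in the first step is a link $(p,q,K)$.

Suppose this link is guarded by $(w,q)$. By~\eqref{eq:N} and the definition of a guard, $q$ is the unique nearest point to $w$ in $w+K$, so $w\to q$ is drawn as well. Both $p-q$ and $w-q$ lie in $-K[\xi]$. This sector contains no special direction, so it lies in one cone of $\C$. By~\eqref{eq:N} and~\eqref{eq:guard}, $w\to q$ is the shorter edge in the measure of that cone. Hence $p\to q$ is discarded.

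So every edge of the final graph is a live link, and every path from $a$ to $b$ has length at least $f(b)-f(a)\ge t|ab|$.
\end{proof}

\section{The Positions of the Points in Space}\label{sec:pos}

It suffices to prove Theorem~\ref{thm:space} for $d=3$. Indeed, $\C$ induces a cone partition on any three-dimensional subspace, and for points in that subspace the two partitions define the same graph.

\subsection{Projecting the Cones}

Any two cones of $\C$ are weakly separated by a plane through the origin. Let $\HH$ be a finite set of such planes, one for each pair. A \emph{chamber} is a connected component of $\R^3\setminus\bigcup\HH$. Each chamber $\sigma$ lies in a single cone, and $-\sigma$ is also a chamber. Call a cone \emph{solid} if it contains a chamber. The closure $\overline C$ of a solid cone is a polyhedral cone whose facets lie in planes of $\HH$.

A \emph{vertex} is a unit vector lying in two distinct planes of $\HH$. Choose a unit vector $g$ that lies in no plane of $\HH$ and is orthogonal to no vertex. In each chamber $\sigma$ choose a unit vector $\omega_\sigma$ that is orthogonal to no vertex. Let $E=g^\perp$, let $\pi$ be the orthogonal projection onto $E$, and let $\tau(u)=\ip{u}{g}$.

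For each solid cone $C$ define
\[
K_C=\pi(\operatorname{int}C),\qquad N_C(y)=\min\{|z|: z\in\overline C,\ \pi(z)=y\}.
\]
If $\overline C=\{h_1\ge0,\dots,h_n\ge0\}$ is given by its facets, then for $y\in K_C$ we have
\[
N_C(y)^2=|y|^2+\Bigl(\max\bigl\{0,\ \max_i\,(-h_i(y)/|h_i(g)|)\bigr\}\Bigr)^2 .
\]
So~\eqref{eq:N} holds for some $\Lambda$, and the pairs $(K_C,N_C)$ form a cone system. The next lemma describes how a line parallel to $g$ enters a cone that it barely meets.

\begin{lemma}\label{lm:entry}
The following holds if $\kappa$ is small enough. Let $C$ be solid and let $\xi\in\partial K_C$ be a unit vector. Then $\pm g\notin\overline C$. Moreover, there are a chamber $\sigma\subseteq C$, a vector $g^+\in\{g,-g\}$, and a linear function $h$ with $\ker h\in\HH$, $h\ge0$ on $C$ and $h(g^+)>0$, which have the properties below. Here $y\in K_C[\xi]$, and $z(y)$ is the point of $\ker h$ that projects to $y$.
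\begin{itemize}
\item[(a)] Every point that is close enough to $z(y)$ and has $h>0$ lies in $\sigma$.
\item[(b)] $\ip{z(y)}{g^+}>0$. Hence $z(y)$ is the unique shortest vector of $\overline C$ that projects to $y$.
\item[(c)] For each chamber $\sigma'$, the number $\ip{z(y)}{\omega_{\sigma'}}$ is nonzero, and its sign does not depend on $y$.
\end{itemize}
\end{lemma}

\begin{proof}
The plane spanned by $g$ and $\xi$ supports $\overline C$. The projection of a polyhedral cone is closed, so the resulting face contains a unit vector $x$ whose projection is a positive multiple of $\xi$. The face is not a facet, because $g$ lies in no plane of $\HH$. It is therefore one-dimensional. So $x$ is a vertex and $\pm g\notin\overline C$.

Near $x$, the cone $\overline C$ is a wedge $\{h\ge0,\ h'\ge0\}$. The line $x+\R g$ meets this wedge only in $x$, so $h(g)$ and $h'(g)$ have opposite signs. Choose $g^+$ with $\ip{x}{g^+}>0$, and name the two functions so that $h(g^+)>0$. The map $z$ is linear, and $z(\xi)$ is a positive multiple of $x$. For small $\kappa$, the direction of $z(y)$ is therefore close to $x$, which gives the sign statements in (b) and (c).

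The line $y+\R g$ meets the interior of the wedge, and in direction $g^+$ it enters the wedge at $z(y)$. Thus $z(y)$ lies on a facet of $\overline C$, and the rest of (b) follows. The point $z(y)$ lies on no plane of $\HH$ other than $\ker h$. Indeed, it avoids the planes not containing $x$ because its direction is close to $x$, and the other planes meet $\ker h$ only in $\R x$. So $z(y)$ is adjacent to exactly one chamber on the side $h>0$. As $K_C[\xi]$ is connected, this chamber does not depend on $y$. This proves (a).
\end{proof}

Fix such a $\kappa$. Given $t$, take $S,a,b,f$ from Corollary~\ref{cor:long} in the spatial mode. Put
\[
R=f(b)-f(a),\qquad R'=R+\Lambda\operatorname{diam}S+1,\qquad \ell_q=q+\R g\quad(q\in S).
\]

\subsection{Spikes and Helpers}

Let $r>0$ be small. We construct a finite set $\PP_q$ within distance $r$ of each line $\ell_q$, and let $\PP=\bigcup_q\PP_q$. The sets are built \emph{in increasing order of $q$}. We maintain the following general position condition on the points placed so far.
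\begin{itemize}
\item[(G)] For each $s\in S$, the planes $u+H$, with $u\in\PP$ and $H\in\HH$, meet $\ell_s$ in pairwise distinct points.
\end{itemize}
For a new point, (G) excludes only finitely many planes. It implies that the difference of any two points of $\PP$ lies in a chamber.

To build $\PP_q$, we first choose distinct \emph{centers} on $\ell_q$, of three kinds. Whenever a pair $(C,\xi)$ is under discussion, $\sigma,g^+,h,z$ are its data from Lemma~\ref{lm:entry}.

\medskip\noindent\textbf{Spike centers:}
For each $p\prec q$, each $(C,\xi)$ with $q-p\in K_C[\xi]$, and each $u\in\PP_p$, take the point
\[
c(u,C)=u+z(q-\pi(u)).
\]
For small $r$ we have $q-\pi(u)\in K_C[\xi]$, so this is the point where $\ell_q$ enters $u+C$. These centers are distinct. If two of them coincide, then by (G) they have the same $u$. They then have the same $g^+$ by Lemma~\ref{lm:entry}(b), and the same chamber by Lemma~\ref{lm:entry}(a), hence the same cone.

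\medskip\noindent\textbf{Helpers:}
Suppose $(q,s)$ is a guard. Then $s\prec q$, so $\PP_s$ is already complete. For each $(C,\xi)$ with $s-q\in K_C[\xi]$ and each $v\in\PP_s$, choose $m$ further centers $w'\in\ell_q$, the \emph{helpers} of $v$. They are placed at distance less than $r$ from the point of $\ell_q$ where $h$ equals $h(v)$, in such a way that
\begin{equation}\label{eq:helper}
h(w')<h(v),\qquad\text{and no } y\in\PP_s \text{ has } h(w')\le h(y)<h(v).
\end{equation}
An open interval of positions is available.

\medskip\noindent\textbf{Fillers:}
Add further centers so that consecutive centers are at most $r$ apart throughout the range $|\tau|\le R'$.

\medskip
Helpers and fillers become points of $\PP_q$. Each spike center $c=c(u,C)$ is replaced by a \emph{spike}, which consists of
\[
m \text{ \emph{heads} } c+\lambda\omega_\sigma+j\lambda' g\qquad\text{and}\qquad m \text{ \emph{tails} } c-\lambda\omega_\sigma+j\lambda' g\qquad(1\le j\le m).
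\]
Here $\lambda$ is tiny compared with $r$ and with the distances between centers, and $\lambda'$ is tiny compared with $\lambda$. Finally, we perturb all points of $\PP_q$ by still smaller amounts so that (G) holds. If these quantities are small enough, the conditions on the helpers persist, all points are within distance $r$ of their centers, and we have the following.
\begin{itemize}
\item[(Q1)] For distinct $v,y\in\PP_q$, the vector $y-v$ is within angle $r$ of $\pm g$, unless $v$ and $y$ are a head and a tail of one spike. In that case $|vy|<r$, and $y-v$ is within angle $r$ of $\pm\omega_\sigma$.
\item[(Q2)] The heads of the spike at $c(u,C)$ lie in $u+\sigma$. They are strictly nearer to $u$ than all other points of $\PP_q\cap(u+C)$.
\item[(Q3)] If $w'$ is a tail of this spike, then the heads lie in $w'+\sigma$. They are strictly nearer to $w'$ than all points of $\PP_q$ outside the spike.
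\end{itemize}
Properties (Q1) and (Q3) are immediate from the choice of scales. For (Q2), note that $h(\omega_\sigma)>0$. So the heads lie in $u+\sigma$ by Lemma~\ref{lm:entry}(a), and the tails lie outside $u+C$. Every other center has the form $c+\theta g^+$ with $\theta\ne0$. If $\theta<0$, it lies outside $u+\overline C$. If $\theta>0$, it is strictly farther from $u$ than $c$, by Lemma~\ref{lm:entry}(b). These finitely many strict inequalities persist when $\lambda$, $\lambda'$ and the perturbation are small.

\section{The Length of the Shortest Path}\label{sec:len}

In this section $r$ is sufficiently small. We write $o(1)$ for quantities that tend to $0$ with $r$, uniformly over the choices made in building $\PP$. The skeleton $S$ is fixed, so only finitely many differences $q-p$ occur.

In the next three lemmas, $u\to v$ is a Yao edge drawn in the cone $C$, where $u\in\PP_p$, $v\in\PP_q$, $p\ne q$ and $|\tau(u)|\le R$.

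\begin{lemma}\label{lm:proj}
The cone $C$ is solid, and $(p,q,K_C)$ is a link. If $q-p\in K_C[\xi]$, then $v-u=z(q-p)+o(1)$ and $v-u\in\sigma$.
\end{lemma}

\begin{proof}
By (G), $v-u$ lies in a chamber, so $C$ is solid and $v-u\in\operatorname{int}C$. The vector $\pi(v-u)\in K_C$ is within $2r$ of $q-p$, which is not on $\partial K_C$. Hence $q-p\in K_C$ and $|uv|\ge N_C(q-p)-o(1)$.

Let $s\in S\setminus\{p\}$ satisfy $s-p\in K_C$, and fix $\gamma\in(0,1/2)$. Some vector $z_s\in\operatorname{int}C$ projects to $s-p$ and has length less than $N_C(s-p)+\gamma$. The point $u+z_s$ is within $r$ of $\ell_s$ and has $|\tau|<R'-1/2$. So $\PP_s$ has $m$ points within $o(1)$ of it, and these lie in $u+C$. Therefore $|uv|\le N_C(s-p)+\gamma+o(1)$. Since $\gamma$ is arbitrary and $S$ is finite, it follows that $q$ minimizes $N_C(s-p)$, and that $|uv|\le N_C(q-p)+o(1)$.

As $r\to0$, any limit of vectors $v-u$ lies in $\overline C$, projects to $q-p$, and has length at most $N_C(q-p)$. If $q-p\in K_C[\xi]$, this limit is $z(q-p)$ by Lemma~\ref{lm:entry}(b). Since $h(v-u)>0$, Lemma~\ref{lm:entry}(a) gives $v-u\in\sigma$.
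\end{proof}

To show that $u\to v$ is discarded, it now suffices to find $m$ strictly shorter Yao edges $w'\to v$ with $v-w'\in\sigma$. The sources of all these edges, and $u$, then lie in $v-\sigma$, and hence in one cone of $v$.

\begin{lemma}\label{lm:spike}
If the link $(p,q,K_C)$ is grazing and $p\prec q$, then $u\to v$ is discarded.
\end{lemma}

\begin{proof}
The set $\PP_q$ contains a spike at $c(u,C)$. It has $m$ heads, so $v$ is one of them by (Q2). Let $w'$ be a tail of the spike. The other tails are outside $w'+C$, by (Q1) and because $\pm g\notin\overline C$. By (Q3), and because the other sets $\PP_s$ are at distance more than $r$, the heads are the $m$ nearest points to $w'$ in $w'+C$. So each of the $m$ tails $w'$ sends a Yao edge to $v$, with $v-w'\in\sigma$ and $|w'v|<r<|uv|$.
\end{proof}

\begin{lemma}\label{lm:guarded}
If the link $(p,q,K_C)$ is guarded, then $u\to v$ is discarded.
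\end{lemma}

\begin{proof}
Let $(w,q)$ be the guard, with $q-p,\ q-w\in K_C[\xi]$. Let $w'\in\PP_w$ be any of the $m$ helpers of $v$ for $(C,\xi)$. By its position, $v-w'=z(q-w)+o(1)$ and $h(v-w')>0$. So $v-w'\in\sigma$ and $|w'v|\le\Lambda|wq|+o(1)$. By~\eqref{eq:guard}, this length is less than $|uv|$. It remains to show that $w'\to v$ is a Yao edge.

Let $y\in\PP\cap(w'+C)$ satisfy $y\ne v$ and $|w'y|\le|w'v|$. We claim that $y\in u+C$ and $|uy|<|uv|$. There are at most $m-1$ points with these two properties, because $u\to v$ is a Yao edge. So the claim implies that $w'\to v$ is a Yao edge.

All skeleton points other than $w$ and $q$ are farther than $3\Lambda^2|wq|$ from $w$, so $y\in\PP_w\cup\PP_q$. The helper $w'$ belongs to no spike, so (Q1) and $\pm g\notin\overline C$ exclude $y\in\PP_w$. Thus $y\in\PP_q$. Since $h(y)\ge h(w')$, condition~\eqref{eq:helper} gives $h(y)\ge h(v)$. Also, $|w'y|\le|w'v|$ gives
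\begin{equation}\label{eq:neg}
\ip{v-w'}{y-v}<0.
\end{equation}

Suppose $y-v$ is within angle $r$ of $\pm g$. As $h(y-v)\ge0$, it is within angle $r$ of $g^+$. Then~\eqref{eq:neg} contradicts Lemma~\ref{lm:entry}(b) for $z(q-w)$.

By (Q1), therefore, $|vy|<r$ and $y-v$ is within angle $r$ of a vector $\omega=\pm\omega_{\sigma'}$. By~\eqref{eq:neg} and Lemma~\ref{lm:entry}(c), we have $\ip{z(q-w)}{\omega}<0$, and hence also $\ip{z(q-p)}{\omega}<0$. Lemma~\ref{lm:proj} gives $y-u=z(q-p)+o(1)$, and $h(y-u)\ge h(v-u)>0$. So $y\in u+\sigma\subseteq u+C$ and $\ip{y-u}{y-v}<0$. Finally,
\[
|uv|^2=|uy|^2-2\ip{y-u}{y-v}+|vy|^2>|uy|^2,
\]
which proves the claim.
\end{proof}

\medskip\noindent\textbf{Theorem~\ref{thm:space}} (restated)\textbf{.}
For all $d\ge3$, $m\ge1$ and cone partitions $\C$ of $\R^d$, the stretch factor of $\YY^m_\C$ is unbounded.

\begin{proof}
Choose $u_a\in\PP_a$ and $u_b\in\PP_b$ within $2r$ of $a$ and $b$. Consider any path between them in $\YY^m_\C(\PP)$. If it visits a point with $|\tau|>R$, its length is at least $R-2r\ge R/2$.

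Otherwise, Lemmas~\ref{lm:proj}, \ref{lm:spike} and~\ref{lm:guarded} show that each of its edges $uv$ between different sets $\PP_p$ and $\PP_q$ comes from a live link between $p$ and $q$. For such an edge,
\[
|f(p)-f(q)|\le|pq|\le2|uv|.
\]
Summing along the path, we again find that its length is at least $(f(b)-f(a))/2=R/2$.

Since $R\ge t|ab|$ and $|u_au_b|\le2|ab|$, the stretch factor is at least $t/4$. As $t$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
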